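\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\et}{\text{\it \'{e}t}}
\newcommand{\fg}{\text{\it fg}}
\newcommand{\tors}{\text{\it tors}}
\newcommand{\Wc}{\text{\it W,c}}
\newcommand{\BM}{\text{\it BM}}
\newcommand{\RHom}{R\!\Hom}
\newcommand{\Lc}{\mathbf{L}^c}

\newtheorem*{maintheorem*}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
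\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Zeta-values at negative integers of arithmetic schemes
with mixed Tate complex fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beshenov conjectured Weil-\'etale formulas for the vanishing order and the
special value of $\zeta(X,s)$ at $s=n<0$. He proved them for cellular schemes
with smooth quasi-projective complex fiber over abelian one-dimensional bases.
We extend his regulator to all arithmetic schemes and treat every $X$ for which
the motive of $X_\CC$ is mixed Tate, subject to a necessary finiteness
condition at finitely many primes. The vanishing order formula holds with no
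abelian hypothesis. The special value formula, including its $2$-part, holds
whenever $\#X(\FF_p)$ is polynomial on residue classes, and in general it
reduces to number rings. The finiteness condition is automatic for flat schemes
of dimension at most $3$, whatever their reduction.
\end{abstract}

\section{Introduction}

An \textbf{arithmetic scheme} is a separated scheme $X$ of finite type over
$\ZZ$. Its \textbf{zeta function} is the product over closed points
\[ \zeta(X,s)=\prod_x \bigl(1-|\kappa(x)|^{-s}\bigr)^{-1}. \]
When this function continues meromorphically to an integer $n$, one asks for
its \textbf{vanishing order} there, and for its leading Laurent coefficient
$\zeta^*(X,n)$, the \textbf{special value}.

Lichtenbaum \cite{Lic} proposed to read both numbers from Weil-\'etale
cohomology. The theory was developed by Geisser \cite{Gei04} over finite
fields, and by Morin \cite{Mor} and Flach--Morin \cite{FM} for proper regular
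schemes. For $n<0$, Beshenov \cite{Bes1,Bes2} dispensed with properness and
regularity and formulated the following conjectures.

\begin{enumerate}
\item[1)] $\Lc(X,n)$: \emph{the groups $H^i(X_\et,\ZZ^c(n))$ are finitely
generated.} This is the hypothesis under which the perfect complex
$R\Gamma_\Wc(X,\ZZ(n))$ is constructed.

\item[2)] $\mathbf B(X,n)$: \emph{the regulator
\[ Reg_{X,n}\colon R\Gamma(X_\et,\RR^c(n))\to
\RHom(R\Gamma_c(G_\RR,X(\CC),\RR(n)),\RR)[1] \]
is a quasi-isomorphism.} It then determines an isomorphism $\lambda$ from $\RR$
to $(\det_\ZZ R\Gamma_\Wc(X,\ZZ(n)))\otimes\RR$.

\item[3)] $\mathbf{VO}(X,n)$:
$\ord_{s=n}\zeta(X,s)=\sum_i(-1)^i\, i\,\rk H^i_\Wc(X,\ZZ(n))$.

\item[4)] $\mathbf C(X,n)$:
$\lambda(\zeta^*(X,n)^{-1})\,\ZZ=\det_\ZZ R\Gamma_\Wc(X,\ZZ(n))$.
\end{enumerate}

The main theorem of \cite{Bes2} establishes $\mathbf{VO}(X,n)$ and
$\mathbf C(X,n)$ under three hypotheses: $X$ is cellular over a one-dimensional
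base $B$, the residue fields of $B$ of characteristic $0$ are abelian over
$\QQ$, and $X_{\mathrm{red},\CC}$ is smooth and quasi-projective. The last one
is needed there to define the regulator. We remove it, replace cellularity by a
condition on the motive of $X_\CC$, and remove the abelian hypothesis from the
vanishing order formula.

Call a variety $Y$ over an algebraically closed field \textbf{mixed Tate} if
its rational motive with compact support $M^c(Y)$ lies in the thick subcategory
generated by the $\QQ(r)$, $r\ge0$. Such a variety may be singular, and it need
not be rational. We say that $\#X(\FF_p)$ is \textbf{polynomial on residue
classes} if, for some modulus $M$ and all large $p$, it is given by a
polynomial in $p$ that depends only on $p \bmod M$.

\begin{maintheorem*}
Let $X$ be an arithmetic scheme such that $X_\CC$ is mixed Tate. Then
$X_{\overline\FF_p}$ is mixed Tate for all but finitely many primes $p$.
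Suppose that each of the remaining primes has one of the following properties:
\begin{enumerate}
\item[a)] $X_{\FF_p}$ is cellular over a variety of dimension $\le1$;
\item[b)] $X_{\ZZ_{(p)}}$ is smooth and projective over
$\OO_K\otimes\ZZ_{(p)}$ for a number field $K$;
\item[c)] $X_{\ZZ_{(p)}}$ is flat over $\ZZ_{(p)}$, and $\dim X_\CC\le2$.
\end{enumerate}
Then $\zeta(X,s)$ is meromorphic, and $\Lc(X,n)$, $\mathbf B(X,n)$ and
$\mathbf{VO}(X,n)$ hold for all $n<0$. If $\#X(\FF_p)$ is polynomial on residue
classes, then $\mathbf C(X,n)$ also holds for all $n<0$.
\end{maintheorem*}

For example, all four conjectures hold for singular Schubert and toric schemes,
for every quadric over $\ZZ$, and for every flat model of a geometrically
rational or Enriques surface with abelian Galois action on its N\'eron--Severi
group.

Theorem~\ref{thm:reduction} is more precise. Properties a)--c) serve only to
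verify $\Lc(X_{\FF_p},n)$, which is in turn necessary for $\Lc(X,n)$. So for
mixed Tate $X_\CC$ the conclusions hold whenever Beshenov's complex is defined.
Without any hypothesis on $\#X(\FF_p)$, the theorem expresses the possible
error in $\mathbf C(X,n)$ exactly through the errors for number rings. This
gives some nonabelian cases (Corollary~\ref{cor:real}). We do not prove
$\mathbf C$ for all number rings, nor $\Lc$ for all varieties over finite
fields. These are the only two obstacles to the conjectures for all $X$ with
mixed Tate complex fiber (Remark~\ref{rmk:limits}).

Besides \cite{Bes2} and its explicit one-dimensional form \cite{Bes3}, the
closest earlier results are the following. Scholbach \cite{Sch} determines the
special values of Artin--Tate motives over $\ZZ$ up to a root of a rational
number. Morin \cite{Mor} treats geometrically cellular schemes at $s=0$. Flach
and Morin \cite[\S5.6]{FM} compare their conjecture with the Tamagawa number
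conjecture when $X$ is smooth and proper over a number ring. Our invariant
$\tau$ in \S\ref{sec:reduction}, and its independence of the lattice, come from
the Tamagawa number formalism \cite{BK,FPR}. We combine it with the weight
complexes of Gillet and Soul\'e \cite{GS} and with Artin induction, which Chen
\cite{Chen} uses in a similar way for tori. Case c) uses the decomposition of
the diagonal of Bloch and Srinivas \cite{BS}, specialized as in \cite{Voi}.

\subsection*{Outline of the paper}

The regulator is extended in \S\ref{sec:regulator}. In \S\ref{sec:euler} we
rewrite $\mathbf C(X,n)$ as a numerical identity and collect what is known for
number rings. The fibers over finite fields are the subject of
\S\ref{sec:fibers}. In \S\ref{sec:weights} we filter the regulators by weight,
and in \S\ref{sec:reduction} we use the filtration to reduce to number rings.
The main theorem and examples are in \S\ref{sec:results}.
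Appendix~\ref{app} contains two lemmas on complexes.

\subsection*{Notation}

We fix $n<0$ and put $m=1-n\ge2$. A \textbf{variety} is a separated scheme of
finite type over a field, and $X_p=X_{\FF_p}$. We take
$\overline\QQ\subset\CC$, so that $G_\RR=\{1,c\}$ is a subgroup of $G_\QQ$. We
write $V^\pm$ for the eigenspaces of $c$, and $G_N$ for the Galois group of the
maximal extension of $\QQ$ unramified outside $N\infty$. Motives are covariant,
with rational coefficients, and $\LL=\QQ(1)[2]$. Set
\begin{gather*}
A(X)=R\Gamma(X_\et,\ZZ^c(n))[-2],\qquad
\widehat A_\ell(X)=R\varprojlim_k A(X)/\ell^k,\\
\TT(X)=\RHom(R\Gamma_c(X(\CC),\ZZ),\ZZ(m)).
\end{gather*}
For a variety $Y$ over $\QQ$, set
\[ T_i=H_i^\BM(Y(\CC),\ZZ(m)),\quad V_i=T_i\otimes\QQ,\quad
E_i=CH_{-m}(Y,2m-1+i)_\QQ. \]
For an arithmetic scheme these symbols refer to $Y=X_\QQ$, so that
$T_i=H^{-i}(\TT)$. A subscript $\ell$ on $T$ or $V$ means $\otimes\,\ZZ_\ell$.

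We use three properties of cycle complexes; see \cite{Lev01},
\cite[\S\S3,7]{Gei10} and \cite[\S2]{Bes1}.
\begin{enumerate}
\item[Z1)] A closed subscheme $Z\subset X$ gives a distinguished triangle
$A(Z)\to A(X)\to A(X\setminus Z)$.
\item[Z2)] $H^j(A(X))_\QQ=CH_n(X,2m-j)_\QQ$. By localization, the restriction
$H^{1-i}(A(X))_\QQ\to E_i$ is bijective if $A(X_p)_\QQ=0$ for all $p$.
\item[Z3)] $A(X)/\ell^k=A(X[1/\ell])/\ell^k$. For the structure morphism $f$ of
$X[1/\ell]$ over $\ZZ[1/\ell]$, the adjoint of the pushforward of cycles is an
isomorphism $\ZZ^c(n)/\ell^k[-2]\cong Rf^!\mu_{\ell^k}^{\otimes m}$.
\end{enumerate}

\section{Regulator morphism for arbitrary arithmetic schemes}
\label{sec:regulator}

Regulators for singular schemes can be constructed in motivic homotopy theory
\cite{HS}. We extend the regulator of \cite{Bes2} by descent instead, which
makes the two easy to compare.

Let $P$ be a smooth projective complex variety. To a cubical cycle
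$Z\subset P\times\square^j$ in good position, Kerr, Lewis and M\"uller-Stach
\cite[\S5.4]{KLM} attach currents $R_Z,\Omega_Z$ and a topological chain $T_Z$
on $P$ with
\[ dR_Z=\Omega_Z-(2\pi\ii)^j\delta_{T_Z}-2\pi\ii\,R_{\partial Z}. \]
With rational coefficients, the complex of these cycles is naturally
quasi-isomorphic to Bloch's complex \cite{KL,Lev94}. If $\dim Z=j-m$, then
$\Omega_Z=0$, since it is defined by a holomorphic $j$-form on $Z$. Hence
\[ \rho(Z)=\text{the $\RR(m-1)$-component of }(-2\pi\ii)^{m-j}R_Z \]
defines a morphism of complexes. Here $\rho(Z)$ is a current of dimension
$j-2m+1$. Since $R_Z$ is obtained by integrating over $Z$ a fixed expression in
the coordinates of $\square^j$, the map $\rho$ commutes strictly with
pushforward (compare \cite[Lemma~6.2]{Bes2}). So does the quasi-isomorphism
from smooth singular chains to currents.

Now let $Y$ be any variety over $\QQ$. Choose a compactification $\overline Y$
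with boundary $D$, and smooth projective hyperenvelopes
$D_\bullet\to\overline Y_\bullet$ of $D\to\overline Y$, as in \cite[\S2]{GS}.
The cone is a complex $P_\bullet$ of smooth projective varieties, with
$P_a=\overline Y_a\sqcup D_{a-1}$, whose differentials are linear combinations
of morphisms. We call it a \textbf{presentation} of $Y$. Covariant functors to
complexes are applied to $P_\bullet$ by taking total complexes. Pushforward to
$\overline Y$ followed by restriction to $Y$ gives isomorphisms
\begin{equation}\label{eq:descent}
CH_{-m}(P_\bullet,j)\cong CH_{-m}(Y,j),\qquad
H_i(P_\bullet(\CC),\ZZ)\cong H_i^\BM(Y(\CC),\ZZ).
\end{equation}
The first comes from descent for hyperenvelopes \cite{Gei14} and localization,
and the second from proper descent. Thus $\rho$ induces a map
$E_i\to H_i^\BM(Y(\CC),\RR(m-1))$.

The target is dual to $H^i_c(Y(\CC),\RR(n))$. We restrict functionals to the
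$G_\RR$-invariants; a complex place is then counted twice, as in Dirichlet's
regulator. Multiplication by $2\pi\ii$ identifies the dual of the invariants
with $(V_i/V_i^+)_\RR$, and we obtain
\[ r_\infty\colon E_i\to (V_i/V_i^+)_\RR. \]

\begin{definition}
For any arithmetic scheme $X$, let $Reg_{X,n}$ be the morphism in
$\mathbf D(\RR)$ given on cohomology by the compositions
$H^{1-i}(A(X))_\RR\to E_{i,\RR}\xrightarrow{r_\infty}(V_i/V_i^+)_\RR$.
\end{definition}

\begin{proposition}
The morphism $Reg_{X,n}$ is independent of the presentation. If
$X_{\mathrm{red},\CC}$ is smooth and quasi-projective, it agrees with the
regulator of \cite[\S2]{Bes2}, up to a sign in each degree and on each
connected component of $X_\QQ$.
\end{proposition}

\begin{proof}
Two presentations are dominated by a third \cite[\S2]{GS}, and $\rho$ commutes
with the resulting maps. This proves independence. In the smooth case, take
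$\overline Y$ smooth and projective, with $D$ a normal crossing divisor. The
regulator of \cite{Bes2} is the triple $(T_Z,\Omega_Z,R_Z)$, suitably
normalized, followed by the identification of Deligne homology with
Borel--Moore homology that comes from $\CC/\RR(m)=\RR(m-1)$. Up to sign it
therefore sends $Z$ to the current $\rho(Z)$ on $Y(\CC)$. Since $\rho$ commutes
with pushforward to $\overline Y$ and with restriction to $Y$, this map
corresponds to ours under \eqref{eq:descent}.
\end{proof}

These signs affect none of the conjectures. From now on $\mathbf B(X,n)$ and
$\mathbf C(X,n)$ refer to the extended regulator.

\section{Special value Conjecture $\mathbf C(X,n)$ as a numerical identity}
\label{sec:euler}

Assume $\Lc(X,n)$ and $\mathbf B(X,n)$. Define $\chi_W(X,n)>0$ by
\[ \lambda(\chi_W(X,n)^{-1})\,\ZZ={\det}_\ZZ R\Gamma_\Wc(X,\ZZ(n)). \]
If $\zeta(X,s)$ is meromorphic at $n$, define the \textbf{defect}
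\[ \delta(X,n)=|\zeta^*(X,n)|/\chi_W(X,n). \]
Then $\mathbf C(X,n)$ says that $\delta(X,n)=1$. By
\cite[Proposition~3.4]{Bes2}, Conjecture $\mathbf{VO}(X,n)$ says that
\begin{equation}\label{eq:VO}
\ord_{s=n}\zeta(X,s)=\sum_i(-1)^i\dim V_i/V_i^+.
\end{equation}

Choose bases of $H^{1-i}(A)_\RR$, $V_{i,\RR}^+$ and $(V_i/V_i^+)_\RR$. The last
two give a basis of $V_{i,\RR}$. Let $R_i$ be the absolute value of the
determinant of the regulator in these bases. We use the multiplicative Euler
characteristics $[C]$, $[C]^{\le k}$ and $[C]^{\ge k}$ of Appendix~\ref{app}.

\begin{proposition}\label{prop:formula}
Assume $\Lc(X,n)$ and $\mathbf B(X,n)$. For all large $k$,
\begin{equation}\label{eq:formula}
\chi_W(X,n)=\prod_i\bigl(R_i\cdot2^{\tr(c|V_i)}\cdot[T_i]\bigr)^{(-1)^i}\cdot
\frac{[A]^{\le k}}{[R\Gamma(G_\RR,\TT)]^{\le k}}.
\end{equation}
\end{proposition}

\begin{proof}
The right-hand side does not depend on the bases, so assume that all $R_i=1$.
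Put $B=R\Gamma_c(X(\CC),\ZZ(n))$, whose dual is $\TT(-1)$. Let $Q$,
$\widehat Q$ and $Q_h$ be the complexes of cohomology, Tate cohomology and
homology of $G_\RR$ with coefficients in $B$. Put $A^*=\RHom(A[3],\ZZ)$, and
let $R\Gamma_\fg$ be the auxiliary complex of \cite[\S5]{Bes1}. There are
distinguished triangles
\begin{equation}\label{eq:triangles}
R\Gamma_\Wc\to R\Gamma_\fg\to Q,\qquad
A^*\to R\Gamma_\fg\to\widehat Q,\qquad Q_h\to Q\to\widehat Q.
\end{equation}
The first defines $R\Gamma_\Wc$, and the third is the norm triangle. To obtain
the second, recall that $R\Gamma_\fg$ is the cone of
\[ \RHom(A[4],\QQ)\to\RHom(A[4],\QQ/\ZZ)\cong
R\widehat\Gamma_c(X_\et,\ZZ(n))\to R\Gamma_c(X_\et,\ZZ(n)). \]
The first arrow has cone $A^*$, and the last has cone $\widehat Q$ by
\cite[Lemma~4.1]{Bes1}, so the octahedral axiom applies.

The complexes $A$, $R\Gamma_\fg$ and $Q$ are bounded below and have finite
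cohomology in large degrees \cite[\S\S3--5]{Bes1}. The complexes $A^*$ and
$Q_h$ are bounded above. Give the real cohomology of $A^*$ and $Q$ the bases
dual to those of $H^*(A)_\RR$ and $(V_i/V_i^+)_\RR$, and transport them to the
other complexes through \eqref{eq:triangles}. Since $R_i=1$, the resulting
trivialization of $\det R\Gamma_\Wc\otimes\RR$ is $\pm\lambda$ by
\cite[Definition~4.5]{Bes2}. Hence
\[ \chi_W=[R\Gamma_\Wc]=[R\Gamma_\fg]^{\le k}/[Q]^{\le k}. \]

For large $k$, each of the last two triangles gives a finite exact sequence
that begins with $0\to H^{-k}(\widehat Q)$ and ends with
$H^k(\widehat Q)\to0$. The contributions of $\widehat Q$ cancel in the
quotient. As the dual of $Q_h$ is $R\Gamma(G_\RR,\TT(-1))$,
Lemma~\ref{lem:euler} gives
\[ \chi_W=\frac{[A^*]^{\ge1-k}}{[Q_h]^{\ge1-k}}
=[A]^{\le k+3}\cdot[R\Gamma(G_\RR,\TT(-1))]^{\le k}. \]
Here $H^{-i}(G_\RR,\TT(-1))_\RR=V_{i,\RR}^-$ carries the basis obtained through
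the dual of the norm, which is $1-c\colon V_i/V_i^+\to V_i^-$.

The sequence $0\to\ZZ\to\ZZ[G_\RR]\to\ZZ(-1)\to0$ gives a triangle
\[ R\Gamma(G_\RR,\TT)\to\TT\to R\Gamma(G_\RR,\TT(-1)), \]
whose second arrow is also $1-c$ on real cohomology. The bases are therefore
compatible with it, and
\[ \chi_W=[\TT]\cdot[A]^{\le k+3}/[R\Gamma(G_\RR,\TT)]^{\le k+1}. \]
Finally, $[R\Gamma(G_\RR,\TT)]^{\le k+3}/[R\Gamma(G_\RR,\TT)]^{\le k+1}$ is the
Herbrand quotient of $\TT$. It is the alternating product of the Herbrand
quotients $2^{\tr(c|V_i)}$ of the $T_i$.
\end{proof}

\begin{corollary}\label{cor:invert}
Suppose that $X[1/N]$ satisfies $\Lc$ and $\mathbf B$ and has meromorphic zeta
function, and that $\Lc(X_p,n)$ holds for $p\mid N$. Then $X$ satisfies $\Lc$
and $\mathbf B$, and it has the same vanishing order and the same defect as
$X[1/N]$.
\end{corollary}

\begin{proof}
For $p\mid N$ the complex $A(X_p)$ is bounded with finite cohomology
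\cite[Proposition~4.2]{Bes1}, and $[A(X_p)]=|\zeta(X_p,n)|$ by
\cite[Proposition~5.1, Theorem~5.3]{Bes2}. Apply Z1) and \eqref{eq:formula}.
\end{proof}

The following known results are our only input about zeta-values in
characteristic $0$.

\begin{proposition}\label{prop:rings}
Let $K$ be a number field and $r\ge0$. Then $\AA^r_{\OO_K}$ satisfies $\Lc$,
$\mathbf B$ and $\mathbf{VO}$ at $n$, and
$\delta(\AA^r_{\OO_K},n)=\delta(\Spec\OO_K,n-r)$. Moreover,
$\delta(\Spec\OO_K,n)=1$ in each of the following cases:
\begin{enumerate}
\item[1)] $K/\QQ$ is abelian;
\item[2)] $K$ is totally real and $n$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
The reduction to $r=0$ is \cite[Lemmas~6.1, 6.2, 6.7 and
Proposition~6.3]{Bes2}. For $r=0$, Conjecture $\Lc$ is
\cite[Proposition~4.14]{Gei17}, Conjecture $\mathbf B$ is Borel's theorem
together with the comparison of regulators \cite{Bur}, and $\mathbf{VO}$ is
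\cite[Example~3.7]{Bes2}. Case 1) is \cite[Proposition~7.2]{Bes2}, which rests
on \cite[Proposition~5.35]{FM} and on the Tamagawa number conjecture for
abelian fields \cite{BG,HK,Fla}.

In case 2), $c$ acts trivially on $T_0$, and $H^j(A)\cong H^j(G_\RR,T_0)$ for
$j\ge3$. So \eqref{eq:formula} becomes
\[ \chi_W=\prod_\ell
\frac{|H^2(\OO_K[1/\ell],\ZZ_\ell(m))|}{|H^1(\OO_K[1/\ell],\ZZ_\ell(m))|}. \]
This equals $|\zeta_K(1-m)|$. The odd part of the equality is due to Wiles
\cite{Wil}. The $2$-part is deduced in the preprint \cite[Theorem~2.1]{Chen}
from work of Kurihara and Kolster.
\end{proof}

Case 2) is not used for the main theorem.

\section{Fibers over finite fields}
\label{sec:fibers}

\begin{lemma}\label{lem:finite}
For a variety $Y$ over $\FF_p$, Conjecture $\Lc(Y,n)$ holds if and only if
$CH_n(Y,j)_\QQ=0$ for all $j$.
\end{lemma}

\begin{proof}
Necessity is \cite[Proposition~4.2]{Bes1}. For the converse, we have
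$\widehat A_p(Y)=0$ by Z3). For $\ell\ne p$, the complex $\widehat A_\ell(Y)$
is Pontryagin dual to a shift of $R\Gamma_c(Y_\et,\QQ_\ell/\ZZ_\ell(n))$
\cite[\S2]{Bes1}. As $n<0$, the group
$\bigoplus_{j,\,\ell\ne p}H^j_c(Y_\et,\QQ_\ell/\ZZ_\ell(n))$ is finite
\cite[Theorem~3]{Kah}. Apply Lemma~\ref{lem:fg} with $L=0$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $X_\CC$ be mixed Tate. Then $X_{\overline\QQ}$ is mixed Tate, and so is
$X_{\overline\FF_p}$ for almost all $p$. For a suitable Galois number field
$F$, the motive $M^c(X_\QQ)$ lies in the thick subcategory generated by the
$M(\Spec F)\otimes\LL^r$, $r\ge0$.
\end{lemma}

\begin{proof}
Let $f$ be the structure morphism of $X$, and consider the constructible
Beilinson motive $f_!\QQ$ over $\ZZ$ \cite[\S\S14--15]{CD19}. By base change,
its pullback to a perfect field $k$ is dual to $M^c(X_k)$ \cite[\S8]{CD15}.
Over $\CC$ it therefore lies in the thick subcategory generated by the
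$\QQ(-r)$, $r\ge0$. By continuity of constructible motives, the same is true
over a finitely generated subring $R\subset\CC$. This ring maps to a Galois
number field $F$, and to $\overline\FF_p$ for almost all $p$. For the last
assertion, note that $M^c(X_\QQ)$ is a summand of the motive of $X_F$ regarded
as a variety over $\QQ$.
\end{proof}

In characteristic $0$ there is an exact \textbf{weight complex} functor from
effective geometric motives to the bounded homotopy category of effective Chow
motives. It is the identity on Chow motives, and it sends $M^c(Y)$ to the
Gillet--Soul\'e complex $M(P_\bullet)$ of a presentation of $Y$
\cite[\S6]{Bon09}. We note a consequence.
\begin{enumerate}
\item[$(*)$] If an effective Chow motive $M$ lies in the thick subcategory
generated by effective Chow motives $M_\alpha$, then it is a summand of a
finite sum of them.
\end{enumerate}
Indeed, $M[0]$ is a homotopy retract of a complex whose terms are such sums, so
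$M$ is a retract of its term of degree $0$.

\begin{proposition}\label{prop:fibers}
Let $X_\CC$ be mixed Tate. If $X_{\overline\FF_p}$ is mixed Tate, or if $p$ has
one of the properties a)--c) of the main theorem, then $\Lc(X_p,n)$ holds for
all $n<0$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:finite}. The group $CH_n(X_p,j)_\QQ$ injects into
\[ CH_n(X_{\overline\FF_p},j)_\QQ=\Hom(\QQ(n)[2n+j],M^c(X_{\overline\FF_p})); \]
see \cite[\S8]{CD15} for this equality. By Quillen's computation of the
$K$-theory of finite fields, $H^*(\overline\FF_p,\QQ(r-n))=0$ for $r\ge0$. This
settles the mixed Tate case.

Case a) follows from the case of curves \cite[Proposition~4.3]{Gei17} by
localization and homotopy invariance.

In case b), consider the geometric generic fibers of $X$ over $\OO_K$. By
Lemma~\ref{lem:spread} and $(*)$, their motives are summands of sums of powers
of $\LL$. Equivalently, the diagonal is a rational linear combination of
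exterior products of cycles. This property specializes \cite[\S20.3]{Ful}, so
$X_{\overline\FF_p}$ is mixed Tate.

In case c), we replace $X$ by the reduced scheme of $X_{\ZZ_{(p)}}$, which is
still flat, and argue in three steps.

\emph{The generic fiber.} Let $S$ be a smooth projective surface over $\QQ$,
possibly disconnected or empty, birational to the union of the two-dimensional
components of $X_\QQ$. By localization, $M(S)$ lies in the triangulated
subcategory generated by $M^c(X_\QQ)$ and the motives of smooth projective
varieties $C$ of dimension $\le1$. By Lemma~\ref{lem:spread} and $(*)$, the
diagonal of $S$ is a sum of correspondences that factor through some $M(C)$ or
some $M(\Spec F)\otimes\LL^r$. Each of these is supported on $S\times D$ or on
$D\times S$ with $\dim D\le1$. Indeed, a map $M(C)\to M(S)$ is given by a cycle
of dimension $\le1$. A correspondence of the second kind is the pushforward of
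a product of cycles of dimensions $2-r$ and $r$ on $S_F$. Hence there is a
smooth open $U\subset X_\QQ$ of pure dimension $2$, with complement of
dimension $\le1$, such that
\[ [\Delta_U]=0\quad\text{in } CH_2(U\times U)_\QQ. \]

\emph{Specialization.} The closure of $X_\QQ\setminus U$ meets $X_p$ in
dimension $\le1$. By the case of curves we may remove it, so that $X_\QQ=U$. By
flatness, $X_p$ is now empty or of pure dimension $2$. The specialization map
$CH_2(U\times U)\to CH_2(X_p\times X_p)$ requires neither properness nor
regularity \cite[\S20.3]{Ful}. It sends $[\Delta_U]$ to $\sum e_Y[\Delta_Y]$,
where $Y$ runs over the reduced components of $X_p$ and $e_Y>0$ is the
multiplicity. In each $Y$ choose a dense smooth affine open $U'$ that meets no
other component. Restriction gives $[\Delta_{U'}]=0$ in
$CH_2(U'\times U')_\QQ$.

\emph{The special fiber.} By resolution of singularities for surfaces, $U'$ has
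a smooth projective compactification $S'$. Let $C'$ be the normalization of the
boundary curve. By localization, $[\Delta_{S'}]$ comes from
$CH_2(C'\times S')_\QQ\oplus CH_2(S'\times C')_\QQ$. So $M(S')$ is a summand of
$(M(C')\otimes\LL)\oplus M(C')$, and $CH_n(S',j)_\QQ$ is a summand of
\[ CH_{n-1}(C',j)_\QQ\oplus CH_n(C',j)_\QQ=0. \]
Localization and the case of curves give the same vanishing for $U'$, and then
for $X_p$.
\end{proof}

\section{Compatibility with the weight filtration}
\label{sec:weights}

The varieties in a presentation of a mixed Tate variety need not be mixed Tate,
and no finiteness is known for their motivic cohomology. We therefore work in a
category that imposes no such condition.

\begin{definition}
An object $\MM$ of the category $\mathcal R$ consists of
\begin{enumerate}
\item[1)] a finite-dimensional $\QQ[G_\RR]$-module $V$, and for each $\ell$ a
continuous action of $G_\QQ$ on $V_\ell$ that extends the action of $G_\RR$ and
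has no nonzero trivial subquotient;
\item[2)] a $\QQ$-vector space $E$ of any dimension, with linear maps
\[ r_\infty\colon E\to(V/V^+)_\RR,\qquad r_\ell\colon E\to H^1(G_\QQ,V_\ell). \]
\end{enumerate}
Morphisms are pairs of linear maps respecting these data.
\end{definition}

The targets of $r_\infty$ and $r_\ell$ are left exact functors of $V$, because
no subquotient has Galois invariants. Hence $\mathcal R$ is abelian, and
kernels and cokernels are computed on $V$ and $E$ separately.

For a variety $f\colon Y\to\Spec\QQ$, put $\TT_\ell(Y)=Rf_*Rf^!\ZZ_\ell(m)$. By
Artin's comparison theorem, its restriction to $G_\RR$ is naturally
$\TT(Y)\otimes\ZZ_\ell$. The generic fiber of the isomorphism in Z3) gives a
cycle map
\begin{equation}\label{eq:cycle}
z_{-m}(Y,-\bullet)[-2m]\to R\Gamma(G_\QQ,\TT_\ell(Y)).
\end{equation}
By its construction, that isomorphism commutes with proper pushforward and with
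restriction to open subsets. The homotopies expressing this are unique and
coherent, because $Rf^!\mu_{\ell^k}^{\otimes m}$ has no negative
self-extensions: its $j$-th self-extension group over $\ZZ/\ell^k$ is
$H^j(Y_\et,\ZZ/\ell^k)$. So \eqref{eq:cycle} is a natural transformation of
functors to the derived $\infty$-category. In particular it extends to
complexes $P_\bullet$ of smooth projective varieties in degrees $a\ge0$,
compatibly with \eqref{eq:descent}.

Define $E_i$ and $V_i$ for such a complex by taking total complexes. The
Frobenius weights of $V_{i,\ell}$ are at most $-2m$, so it has no nonzero
trivial subquotient. By \eqref{eq:descent} the same holds for every variety.
Since $H^0(G_\QQ,V_{i-1,\ell})=0$, the cycle map and the hypercohomology
spectral sequence give
\[ r_\ell\colon E_i\to H^{1-i}(G_\QQ,\TT_\ell)_\QQ\to H^1(G_\QQ,V_{i,\ell}). \]
Together with $r_\infty$, this defines objects $\HH_i(Y)$ and
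$\HH_i(P_\bullet)$ of $\mathcal R$, which are isomorphic if $P_\bullet$ is a
presentation of $Y$. We fix the signs of $r_\infty$ and $r_\ell$, depending on
$i$, so that they commute with shifts. Nothing below depends on these signs.

\begin{lemma}\label{lem:chow}
The usual action of correspondences on $E_i$ and $V_i$ makes $\HH_i$ an
additive functor from effective Chow motives over $\QQ$ to $\mathcal R$.
\end{lemma}

\begin{proof}
Let $P,P'$ be smooth and projective, with $P$ connected. We must show that each
$Z\in CH_{\dim P}(P\times P')$ acts by a morphism of $\mathcal R$. This is true
for graphs of morphisms. The Chow group is generated by integral subschemes
that are finite and surjective over $P$ \cite[Theorem~7.1]{FV}, so let $Z$ be
one of them.

Normalize $P$ in a Galois closure of the function field of $Z$, and resolve
singularities. We get a generically finite surjection
$\pi\colon\widetilde P\to P$ such that $Z\circ\pi$ is a sum of graphs of
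morphisms $\widetilde P\to P'$. (An equality of finite correspondences can be
checked at the generic point.) Thus $\pi_*$ and $Z_*\pi_*$ are morphisms of
$\mathcal R$. The map $\pi_*$ is surjective on $E_i$ and on $V_i$, since
$\pi_*\pi^*=\deg\pi$. Hence $Z_*$ respects the Galois actions, $r_\infty$ and
all $r_\ell$. The functor extends to summands because $\mathcal R$ is abelian.
\end{proof}

Filter a presentation of $Y$ by the subcomplexes $P_{\le a}$. This gives an
exact couple in $\mathcal R$, and so a spectral sequence
\begin{equation}\label{eq:ss}
\mathcal E^1_{a,b}=\HH_b(P_a)\Longrightarrow\HH_{a+b}(Y).
\end{equation}
It is concentrated in $a\ge0$ and $b\ge1-2m$, so it converges with finite
filtrations. By Lemma~\ref{lem:chow}, its second page depends only on the
homotopy type of the weight complex $M(P_\bullet)$. For example,
\begin{equation}\label{eq:affine}
\HH_i(\AA^r_K)\cong\HH_i(M(\Spec K)\otimes\LL^r).
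\end{equation}

We identify rational representations $U$ of $\Gal(F/\QQ)$ with the summands of
finite sums of copies of $M(\Spec F)$.

\begin{proposition}\label{prop:filtration}
Let $X_\CC$ be mixed Tate, and let $F$ be as in Lemma~\ref{lem:spread}. There
are rational representations $U_{a,r}$ of $\Gal(F/\QQ)$, almost all zero, such
that each $\HH_i(X_\QQ)$ has a finite filtration in $\mathcal R$ with graded
pieces
\[ \HH_{2r}(U_{i-2r,r}\otimes\LL^r),\qquad r\ge0. \]
\end{proposition}

\begin{proof}
The finite sums of motives $U\otimes\LL^r$ form a semisimple abelian full
subcategory of Chow motives. Bounded complexes of such sums therefore form a
thick subcategory of the homotopy category, and each is equivalent to a complex
with zero differentials. By Lemma~\ref{lem:spread}, the weight complex of
$X_\QQ$ lies in this subcategory. Write its term of degree $a$ as
$\bigoplus_rU_{a,r}\otimes\LL^r$.

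By \eqref{eq:affine}, Z2) and Conjecture $\mathbf B$ for $\AA^r_{\OO_F}$, the
object $\HH_b(U\otimes\LL^r)$ vanishes for $b\ne2r$, and its map $r_\infty$ is
injective for $b=2r$. So the nonzero terms on the second page of \eqref{eq:ss}
are $\mathcal E^2_{a,2r}=\HH_{2r}(U_{a,r}\otimes\LL^r)$. All later
differentials change $r$, so they vanish on $V$ for reasons of weight. They
then vanish on $E$ because $r_\infty$ is injective.
\end{proof}

\section{Reduction to number rings}
\label{sec:reduction}

\begin{definition}
Fix $N\ge1$. An \textbf{integral structure} on $\MM\in\mathcal R$ is a finitely
generated $G_\RR$-module $T$ with $T_\QQ=V$, together with continuous actions
of $G_{N\ell}$ on the $T_\ell$ that extend the action of $G_\RR$ and induce the
given actions on the $V_\ell$. We say that $\MM$ has \textbf{level $N$} if it
has an integral structure, and for each $e\in E$ the class $r_\ell(e)$ lies in
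$H^1(G_{N\ell},V_\ell)$ for all $\ell$ and comes from $H^1(G_{N\ell},T_\ell)$
for almost all $\ell$. An object of level $N$ is \textbf{admissible} if
\begin{enumerate}
\item[A1)] $r_\infty$ induces $E_\RR\cong(V/V^+)_\RR$;
\item[A2)] for all $\ell$, we have $H^2(G_{N\ell},V_\ell)=0$, and $r_\ell$
induces $E\otimes\QQ_\ell\cong H^1(G_{N\ell},V_\ell)$;
\item[A3)] for almost all $\ell$, we have $H^2(G_{N\ell},T_\ell)=0$, and
$H^1(G_{N\ell},T_\ell)$ is free on the image of a fixed basis of $E$.
\end{enumerate}
\end{definition}

Changing $T$ or the basis affects only finitely many $\ell$. So these
conditions do not depend on the choices, and they pass to direct summands.

For a bounded complex $M$ of sheaves on $\Spec\ZZ[1/N\ell]$ whose cohomology
sheaves are lisse $\ZZ_\ell$-sheaves, let $\Phi(M)$ be the fiber of
\[ R\Gamma(\ZZ[1/N\ell],M)\to R\Gamma(G_\RR,M). \]
For a single sheaf, the source computes the cohomology of $G_{N\ell}$, and the
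map is an isomorphism on cohomology in degrees $\ge3$
\cite[II.2.9, I.4.10]{Mil}. Thus $\Phi$ is an exact functor with values in
perfect complexes of $\ZZ_\ell$-modules. If $M$ is a finite module, Tate's
formula \cite[I.5.1]{Mil} reads
\[ \frac{|H^0(G_{N\ell},M)|\,|H^2(G_{N\ell},M)|}{|H^1(G_{N\ell},M)|}
=\frac{|H^0(G_\RR,M)|}{|M|}. \]
Since $|H^1(G_\RR,M)|=|H^2(G_\RR,M)|$, it gives
\begin{equation}\label{eq:tate}
[\Phi(M)]=|M|^{-1}.
\end{equation}

Let $\MM$ be admissible. The cohomology of $\Phi(T_\ell)_\QQ$ is concentrated
in degree $1$, where it sits in an exact sequence
\begin{equation}\label{eq:phi}
0\to V_\ell^+\to H^1(\Phi(T_\ell))_\QQ\to E\otimes\QQ_\ell\to0.
\end{equation}
Using rational bases of $E$, $V^+$ and $V/V^+$, we may therefore define
\[ \tau(\MM)=|\det r_\infty|\cdot2^{\tr(c|V)}\cdot[T]\cdot
\prod_\ell[\Phi(T_\ell)]\ \in\RR_{>0}. \]
Almost all factors are $1$ by A3).

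\begin{lemma}\label{lem:tau}
The number $\tau(\MM)$ is independent of the bases and of $T$. If an object
$\MM$ of level $N$ has a finite filtration with admissible graded pieces
$\MM_j$, then it is admissible and $\tau(\MM)=\prod_j\tau(\MM_j)$.
\end{lemma}

\begin{proof}
A change of any one of the three bases multiplies two of the numbers
$|\det r_\infty|$, $[T]$ and $\prod_\ell[\Phi(T_\ell)]$ by mutually inverse
factors. By \eqref{eq:tate}, the product $[T]\prod_\ell[\Phi(T_\ell)]$ does not
change if we divide $T$ by its torsion, or pass to a stable submodule of finite
index. Any two integral structures are related by these operations.

For the second assertion, take $T$ torsion-free and filter it by intersection.
Its graded pieces are integral structures on the $\MM_j$. For each step $\MM'$
of the filtration, $r_\ell(E')$ lies in $H^1(G_{N\ell},V'_\ell)$. Indeed, a
class restricts to a homomorphism on $\ker(G_\QQ\to G_{N\ell})$, whose
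vanishing can be tested in $V_\ell$.

The groups $H^0$ and $H^2$ vanish on the graded pieces of $V_\ell$ for all
$\ell$, and on those of $T_\ell$ for almost all $\ell$. In these cases $H^1$ is
exact on the filtration, and $H^2$ of the whole module vanishes. In bases
adapted to the filtration, $r_\infty$ and $r_\ell$ are block triangular. This
gives A1) and A2). For almost all $\ell$, the module $H^1(G_{N\ell},T_\ell)$ is
free and the matrix of $r_\ell$ has unit determinant. Its entries are integral
for almost all $\ell$ because $\MM$ has level $N$. This gives A3). In adapted
bases, every factor in the definition of $\tau$ is multiplicative.
\end{proof}

Call a scheme $f\colon X\to\Spec\ZZ[1/N]$ \textbf{$N$-good} if all its closed
fibers satisfy $\Lc$ at $n$, and the sheaves $R^jf_!\ZZ/\ell^k$ are locally
constant on $\Spec\ZZ[1/N\ell]$ for all $j,\ell,k$. Every arithmetic scheme has
the second property after a suitable $N$ is inverted. To see this, stratify
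$X_\QQ$ by smooth varieties, choose normal crossing compactifications of the
strata, spread out, and apply smooth and proper base change.

\begin{proposition}\label{prop:good}
Let $X$ be $N$-good. Then the $\HH_i(X_\QQ)$ have level $N$.
\begin{enumerate}
\item[1)] They are admissible if $X=\AA^r_{\OO_K[1/N]}$, where $K$ is
unramified outside $N\infty$.
\item[2)] Whenever they are admissible, $\Lc(X,n)$ and $\mathbf B(X,n)$ hold,
and
\[ \chi_W(X,n)=\prod_i\tau(\HH_i(X_\QQ))^{(-1)^i}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
By Z2) and Lemma~\ref{lem:finite}, $H^{1-i}(A)_\QQ=E_i$. By duality, the
complex $\TT_\ell=Rf_*Rf^!\ZZ_\ell(m)$ on $\Spec\ZZ[1/N\ell]$ has lisse
cohomology sheaves, with stalks $T_{i,\ell}$. So $T_i$ is an integral
structure. By Z3), $\widehat A_\ell=R\Gamma(\ZZ[1/N\ell],\TT_\ell)$, which
gives a spectral sequence
\begin{equation}\label{eq:leray}
H^a(G_{N\ell},T_{i,\ell})\Longrightarrow H^{a-i}(\widehat A_\ell).
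\end{equation}
The terms with $a=0$ are finite, and vanish for almost all $\ell$. Each
$e\in E_i$ has a nonzero multiple that comes from $H^{1-i}(A)$, and $r_\ell$ is
computed by mapping this class to $\widehat A_\ell$. Hence $\HH_i(X_\QQ)$ has
level $N$.

In case 1), only $T_{2r}$ is nonzero, and $\Lc$ and $\mathbf B$ hold by
Proposition~\ref{prop:rings} and localization. So
$H^a(G_{N\ell},T_{2r,\ell})=H^{a-2r}(A)\otimes\ZZ_\ell$, where $H^{a-2r}(A)$ is
finitely generated, and finite for $a\ne1$. Conditions A1)--A3) follow.

In case 2), Conjecture $\mathbf B(X,n)$ is A1). Choose classes in the groups
$H^{1-i}(A)$ that form bases of the $E_i$. They are finite in number, and they
define a morphism $L\to A$ from a complex of free abelian groups with zero
differential. By \eqref{eq:leray} and A2), the cone of
$L\otimes\ZZ_\ell\to\widehat A_\ell$ has finite cohomology groups. For odd
$\ell$ the terms of \eqref{eq:leray} with $a\ge3$ vanish, so by A3) the cone is
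acyclic for almost all $\ell$. Lemma~\ref{lem:fg} gives $\Lc(X,n)$.

Now $\widehat A_\ell=A\otimes\ZZ_\ell$. With rational bases and large $k$, we
obtain
\[ \frac{[A]^{\le k}}{[R\Gamma(G_\RR,\TT)]^{\le k}}
=\prod_\ell[\Phi(\TT_\ell)]
=\prod_i\prod_\ell[\Phi(T_{i,\ell})]^{(-1)^i}. \]
The first equality comes from the triangle defining $\Phi$, and the second from
the truncation triangles of $\TT_\ell$. The bases are compatible, because the
truncation maps identify $H^{1-i}(\Phi(\TT_\ell))_\QQ$ with
$H^1(\Phi(T_{i,\ell}))_\QQ$ as extensions \eqref{eq:phi}. Substitute this into
\eqref{eq:formula}.
\end{proof}

Let $\pi_K$ be the permutation character of $G_\QQ$ on the embeddings of a
number field $K$. By Artin's induction theorem, every rational-valued virtual
character of $\Gal(F/\QQ)$ is a $\QQ$-linear combination of the $\pi_K$ with
$K\subset F$.

\begin{theorem}\label{thm:reduction}
Let $X$ be an arithmetic scheme such that $X_\CC$ is mixed Tate.
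\begin{enumerate}
\item[1)] The function $\zeta(X,s)$ is meromorphic. There are unique
rational-valued virtual Artin characters $\chi_r$, $r\ge0$, almost all zero,
such that
\[ \#X(\FF_p)=\sum_r\chi_r(\mathrm{Frob}_p)\,p^r
\quad\text{for almost all }p. \]
\item[2)] Conjecture $\Lc(X,n)$ holds if and only if $\Lc(X_p,n)$ holds for all
$p$.
\item[3)] In that case $\mathbf B(X,n)$ and $\mathbf{VO}(X,n)$ hold. For any
expressions $\chi_r=\sum_Ka_{K,r}\pi_K$ with $a_{K,r}\in\QQ$ almost all zero,
\begin{equation}\label{eq:defect}
\delta(X,n)=\prod_{K,r}\delta(\Spec\OO_K,n-r)^{a_{K,r}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $F$ and $U_{a,r}$ from Proposition~\ref{prop:filtration}, and let $\chi_r$
be the character of $\sum_a(-1)^aU_{a,r}$. Enlarge $F$ so that it contains the
fields $K$ occurring in 3). By Lemma~\ref{lem:spread} and
Proposition~\ref{prop:fibers}, we can choose $N$ such that $X'=X[1/N]$ is
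$N$-good and $F$ is unramified outside $N\infty$.

Proposition~\ref{prop:filtration} determines the semisimplification of the
Galois modules $H^i_c(X_{\overline\QQ},\QQ_\ell)$. By Grothendieck's trace
formula and local constancy,
\begin{equation}\label{eq:zeta}
\zeta(X',s)=\prod_rL_N(\chi_r,s-r),
\end{equation}
where $L_N$ is the Artin $L$-function without its factors at $p\mid N$. This
gives the formula for $\#X(\FF_p)$, and meromorphy by Brauer's theorem. The
characters are unique because, by Chebotarev's theorem, each conjugacy class is
the Frobenius class of infinitely many primes. This proves 1).

Each $\HH_{2r}(U\otimes\LL^r)$ is a summand of a sum of copies of
$\HH_{2r}(\AA^r_F)$, so it is admissible by Proposition~\ref{prop:good}. By
Proposition~\ref{prop:filtration} and Lemma~\ref{lem:tau}, the $\HH_i(X_\QQ)$
are admissible. Hence $X'$ satisfies $\Lc$ and $\mathbf B$. Now 2) follows from
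Z1).

Let $\varphi(\MM)$ be either $\dim V/V^+$ or $\log\tau(\MM)$. It is additive in
filtrations, and $U\mapsto\varphi(\HH_{2r}(U\otimes\LL^r))$ extends to a
$\QQ$-linear function of the character of $U$. With \eqref{eq:affine}, this
gives
\begin{equation}\label{eq:additive}
\sum_i(-1)^i\varphi(\HH_i(X_\QQ))
=\sum_{K,r}a_{K,r}\,\varphi(\HH_{2r}(\AA^r_K)).
\end{equation}
On the other hand, for a common denominator $e$ of the $a_{K,r}$, formula
\eqref{eq:zeta} gives
\begin{equation}\label{eq:power}
\zeta(X',s)^e=\prod_{K,r}\zeta(\AA^r_{\OO_K[1/N]},s)^{e\,a_{K,r}}.
\end{equation}

Take vanishing orders in \eqref{eq:power}, and use the first choice of
$\varphi$. Then \eqref{eq:VO} for $X'$ follows from \eqref{eq:VO} for the
affine spaces. Next take leading coefficients, and use the second choice of
$\varphi$. Applying Proposition~\ref{prop:good} to both sides of
\eqref{eq:additive}, we find
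\[ \delta(X',n)=\prod_{K,r}\delta(\AA^r_{\OO_K[1/N]},n)^{a_{K,r}}. \]
Corollary~\ref{cor:invert} restores the primes dividing $N$, and
Proposition~\ref{prop:rings} completes the proof.
\end{proof}

\section{Unconditional results}
\label{sec:results}

\begin{proof}[Proof of the main theorem]
Lemma~\ref{lem:spread}, Proposition~\ref{prop:fibers} and
Theorem~\ref{thm:reduction} give everything except $\mathbf C(X,n)$. Suppose
that $\#X(\FF_p)=g_b(p)$ for all large $p\equiv b\pmod M$, with polynomials
$g_b$. Let $\sigma\in\Gal(F(\mu_M)/\QQ)$ have image $b\in(\ZZ/M)^\times$. By
Chebotarev's theorem, the polynomials $\sum_r\chi_r(\sigma)t^r$ and $g_b(t)$
agree at infinitely many primes, so they are equal. Hence every $\chi_r$
factors through $\Gal(\QQ(\mu_M)/\QQ)$. We may therefore take all $K$ in
\eqref{eq:defect} to be abelian, and then $\delta(X,n)=1$ by
Proposition~\ref{prop:rings}.
\end{proof}

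\begin{corollary}
Let $X$ be cellular over a one-dimensional arithmetic scheme $B$, with no
assumption on $X_\CC$. Then $\Lc(X,n)$, $\mathbf B(X,n)$ and
$\mathbf{VO}(X,n)$ hold for all $n<0$. If the residue fields of $B$ of
characteristic $0$ are abelian over $\QQ$, so does $\mathbf C(X,n)$.
\end{corollary}

\begin{proof}
The reduced complex fiber is stratified by affine spaces, and every prime has
property a). Each $\chi_r$ is a sum of characters $\pi_K$, where $K$ is a
residue field of $B$.
\end{proof}

Formula \eqref{eq:defect} and both cases of Proposition~\ref{prop:rings} give
the following.

\begin{corollary}\label{cor:real}
Let $X_\CC$ be mixed Tate, and suppose that $\Lc(X_p,n)$ holds for all $p$.
Suppose that each $\chi_r$ is a $\QQ$-linear combination of characters $\pi_K$,
where $K$ is abelian, or $K$ is totally real and $n-r$ is odd. Then
$\mathbf C(X,n)$ holds.
\end{corollary}

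\begin{example}
Let $X$ be any flat model over $\ZZ$ of a smooth projective surface over $\QQ$
that is geometrically rational or Enriques. The complex motive is a sum of
powers of $\LL$ \cite{BKL,KMP}, so $\Lc$, $\mathbf B$ and $\mathbf{VO}$ hold.
Here $\chi_0=\chi_2=1$, and $\chi_1$ is the character of the geometric
N\'eron--Severi group. If Galois acts on that group through an abelian
quotient, as it does for the Fermat cubic, then $\mathbf C(X,n)$ holds for all
$n<0$. For a cubic surface with $27$ real lines, Corollary~\ref{cor:real} gives
$\mathbf C(X,n)$ for all even $n<0$, whatever the Galois group of the lines.
\end{example}

\begin{example}
Over an algebraically closed field, a variety on which a linear algebraic group
$H$ acts with finitely many orbits is mixed Tate. This is well known, and we
recall the argument. By localization we may take $H$ connected and consider one
orbit $O$. Let $B'$ be a Borel subgroup of the reduced stabilizer, and let
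$B\supset B'$ be a Borel subgroup of $H$. The map $H/B'\to O$ is a projective
surjection of smooth varieties, so $M^c(O)$ is a summand of $M^c(H/B')$. The
map $H/B'\to H/B$ is trivial over each Bruhat cell, with fiber
$B/B'\cong\AA^a\times\mathbb G_m^b$ \cite[Theorem~5]{Ros}.

Thus $\Lc$, $\mathbf B$ and $\mathbf{VO}$ hold for every arithmetic scheme
whose reduced geometric fibers are of this kind, for instance for every affine
group scheme of finite type over $\ZZ$. For split toric schemes and Schubert
schemes, $\#X(\FF_p)$ is a polynomial, so $\mathbf C$ holds too. The same
conclusion holds for every projective quadric over $\ZZ$. Its reduced geometric
fibers are stratified by affine spaces, and its $\chi_r$ involve only
characters of order at most $2$.
\end{example}

For surfaces, the motivic hypothesis can be read from Hodge numbers. This uses
Bloch's conjecture, which states that the Albanese kernel of a smooth
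projective complex surface with $p_g=0$ vanishes. It is proved in \cite{BKL}
for surfaces not of general type, and in the preprint \cite{OAI} in general.
Only the next statement depends on \cite{OAI}.

\begin{corollary}
Let $X$ be a flat arithmetic scheme of dimension $\le3$, such that the mixed
Hodge structures $H^i_c(X(\CC),\QQ)$ have only types $(r,r)$. Then $\Lc(X,n)$,
$\mathbf B(X,n)$ and $\mathbf{VO}(X,n)$ hold for all $n<0$. If $\#X(\FF_p)$ is
polynomial on residue classes, so does $\mathbf C(X,n)$.
\end{corollary}

\begin{proof}
It suffices to show that $X_\CC$ is mixed Tate. Let $S$ be a smooth projective
model of its two-dimensional components. The type $(2,0)$ does not occur in the
cohomology of curves, so $p_g(S)=0$. By Bloch's conjecture, the transcendental
part of $M(S)$ vanishes \cite{KMP}. By localization, the weight complex of
$X_\CC$ can then be taken to have terms that are sums of motives $\LL^r$ and
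$h_1(J)\otimes\LL^r$, with $J$ a simple abelian variety.

If a differential is nonzero on Betti homology, then it has a nonzero component
between two such summands of the same degree. That component is an isomorphism,
and the two summands can be cancelled up to homotopy. After finitely many
cancellations, all differentials vanish on homology. The homology of the terms
is then the weight-graded Borel--Moore homology of $X(\CC)$ \cite[\S3]{GS}. It
has no odd weights, so only the summands $\LL^r$ remain. A geometric motive
with such a weight complex lies in the thick subcategory generated by the
$\LL^r$ \cite[Corollary~8.1.2]{Bon10}.
\end{proof}

\begin{remark}\label{rmk:limits}
By Theorem~\ref{thm:reduction}, the four conjectures hold for all $n<0$ and all
$X$ with mixed Tate complex fiber if and only if, in all negative weights,
$\mathbf C$ holds for number rings and $\Lc$ holds for varieties over finite
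fields.

The second problem already appears if the bound $2$ in property c) is raised to
$3$. Let $g\in\ZZ[x,y,z]$ be nonzero modulo $p$, and let
$Y\subset\AA^3_{\FF_p}$ be its zero locus. The scheme
$X=\{pt=g\}\subset\AA^4_\ZZ$ is flat, with $X[1/p]=\AA^3_{\ZZ[1/p]}$ and
$X_p=\AA^1_Y$. So $\Lc(X,n)$ is equivalent to $\Lc(Y,n-1)$. Every integral
surface over $\FF_p$ is birational to such a $Y$. Raising the bound would
therefore prove $\Lc$ in weights $\le-2$ for all surfaces over finite fields.
\end{remark}

\appendix
\section{Euler characteristics and finite generation}
\label{app}

Let $H$ be a finitely generated abelian group and $b$ a basis of $H_\RR$. Let
$\det b$ be its determinant with respect to a basis of $H/H_\tors$, and put
\[ [H]=|H_\tors|\cdot|\det b|. \]
For a finitely generated $\ZZ_\ell$-module with a basis of $H_\QQ$, put
$[H]=|H_\tors|\cdot|\det b|_\ell^{-1}$. If $H$ is a finitely generated abelian
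group and $b$ is rational, then $[H]=\prod_\ell[H\otimes\ZZ_\ell]$.

Let $C$ be a complex whose cohomology groups are finitely generated, almost all
finite, and equipped with bases. We set
\[ [C]^{\le k}=\prod_{j\le k}[H^j(C)]^{(-1)^j} \]
if $C$ is bounded below. We define $[C]^{\ge k}$ and $[C]$ in the same way if
$C$ is bounded above or bounded, respectively. Bases in a finite exact sequence
of vector spaces are \textbf{compatible} if the determinant of the sequence has
absolute value $1$.

\begin{lemma}\label{lem:euler}
\leavevmode
\begin{enumerate}
\item[1)] In a finite exact sequence with compatible bases, the alternating
product of the numbers $[H]$ is $1$.
\item[2)] If $C$ is perfect over $\ZZ$, the bases identify $\det_\ZZ C$ with
$[C]^{-1}\ZZ\subset\RR$.
\item[3)] If $C$ is bounded below, then for the dual bases and large $k$,
\[ [\RHom(C,\ZZ)]^{\ge1-k}=\bigl([C]^{\le k}\bigr)^{-1}. \]
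\end{enumerate}
\end{lemma}

\begin{proof}
Part 1) reduces to short exact sequences, where it is the multiplicativity of
the index. Part 2) is clear for a free group, and is proved in
\cite[Appendix~A]{Bes2} for a finite group; the general case follows by passing
to cohomology. For 3), the torsion of $H^j(\RHom(C,\ZZ))$ is dual to that of
$H^{1-j}(C)$, and its torsion-free quotient is $\Hom(H^{-j}(C),\ZZ)$.
\end{proof}

\begin{lemma}\label{lem:fg}
Let $L\to C$ be a morphism in $\mathbf D(\ZZ)$, with $L$ perfect, that becomes
an isomorphism over $\QQ$. Suppose that the cone of
$L\otimes\ZZ_\ell\to R\varprojlim_kC/\ell^k$ has finite cohomology groups for
every $\ell$, and is acyclic for almost all $\ell$. Then all $H^j(C)$ are
finitely generated.
\end{lemma}

\begin{proof}
Let $D$ be the cone of $L\to C$. The cones in the statement are its completions
$\widehat D_\ell$. Both $D$ and $\widehat D_\ell$ have torsion cohomology, and
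$D/\ell^k=\widehat D_\ell/\ell^k$. Hence
\[ D\cong D\otimes^{\mathbf L}\QQ/\ZZ[-1]
\cong\bigoplus_\ell\widehat D_\ell\otimes^{\mathbf L}\QQ_\ell/\ZZ_\ell[-1]
\cong\bigoplus_\ell\widehat D_\ell, \]
and every $H^j(D)$ is finite.
\end{proof}

\end{document}
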